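\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\ensuremath{\operatorname{\textsc{Opt}}}\xspace}
\newcommand{\OFF}{\ensuremath{\operatorname{\textsc{Off}}}\xspace}
\newcommand{\GREEDY}{\ensuremath{\operatorname{\textsc{Greedy}}}\xspace}
\newcommand{\ALG}{\ensuremath{\operatorname{\textsc{Alg}}}\xspace}

\begin{document}

\title{Forwarding Packets of Any Length Greedily on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Packets are released over time in a line network and travel to the right. A router forwards at most one packet per time step, and an online algorithm tries to keep the maximum flow time small. Boyar, Favrholdt, Larsen, Schewior, and van Stee proved that the algorithm \GREEDY has competitive ratio $2-2^{1-k}$ on $k$ routers if no packet needs more than two routers. They conjectured that its ratio is constant, and perhaps $2$, for arbitrary packets.

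We determine the competitive ratio of \GREEDY exactly, for every number $k$ of routers and every bound $L$ on the packet lengths. The ratio is given by a simple recurrence. For fixed $L$, it tends to $L$ as $k$ grows. For unrestricted lengths, it lies between $\sqrt{k}-1/3$ and $\sqrt{k}+2/3$. In particular, the conjecture is false.

We also raise the general lower bound of $4/3$ for deterministic algorithms. For $L=2$, we prove a lower bound of $2$, so \GREEDY is an optimal deterministic algorithm in this case as $k\to\infty$. For $L\geq 6$ and lines of unbounded size, we prove a lower bound of $(3+\sqrt5)/2>2.618$.
\end{abstract}

\section{Introduction}

When several packets are queued at a router, the order in which they leave affects more than their own waiting times. It also determines whether the routers further along have anything to do. Capacity wasted there cannot be recovered, and packets released much later may pay for it. We study how large this effect can become on a line.

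In our model, due to Antoniadis et al.~\cite{Antoniadis}, packets appear online in discrete time, each at some router and with a destination to the right of it. A router can send one packet per time step to its right neighbor, and it stores the others in a buffer of unlimited size. The \emph{length} of a packet is the number of routers that must forward it, and its \emph{flow time} is the number of steps from its release until it is delivered. The cost of a schedule is the largest flow time of any packet.

We write $\ALG(I)$ and $\OPT(I)$ for the costs of an online algorithm and of an optimal offline algorithm on an input $I$. The algorithm is \emph{$c$-competitive} on a class of inputs if $\ALG(I)\leq c\cdot\OPT(I)+b$ holds throughout the class for some constant $b$. Its \emph{competitive ratio} is the infimum of all such $c$.

Antoniadis et al.\ asked whether some algorithm is $O(1)$-competitive. Boyar, Favrholdt, Larsen, Schewior, and van Stee~\cite{Boyar} proposed \GREEDY as a candidate. This algorithm always forwards a packet for which age plus remaining length is largest. Their main theorem states that, for packets of length at most $2$, its competitive ratio on $k$ routers is exactly $2-2^{1-k}$. For arbitrary lengths, they conjectured a constant ratio and suggested that it might be $2$.

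\paragraph*{Contributions}

Our main result removes the length restriction from the theorem of Boyar et al. We write $x^+=\max\{x,0\}$.

\begin{theorem}\label{thm:main}
Let $k,L\geq1$. Define $\delta_1=0$ and, for $i\geq 2$, let $\delta_i$ be the unique solution of
\begin{equation}\label{eq:rec}
\delta_i=\sum_{j=\max\{1,\,i-L+1\}}^{i-1}(1+\delta_j-\delta_i)^+ .
\end{equation}
On $k$ routers with packets of length at most $L$, the competitive ratio of \GREEDY is exactly $c_{k,L}=1+\delta_k$, however ties are broken.
\end{theorem}

Table~\ref{tab:values} lists some values. The ratio exceeds $2$ already for four routers and packets of length $3$. For fixed $L$, it converges to $L$. Without a bound on the lengths, it is within $2/3$ of $\sqrt k$, which disproves the conjecture. In general, $c_{k,L}=\Theta(\min\{L,\sqrt k\})$. The additive constant in our upper bound is at most $L^2$, whatever the number of routers. These results are proved in Section~\ref{sec:greedy}.

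\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccccc|c}
 & $k=1$ & $k=2$ & $k=3$ & $k=4$ & $k=5$ & $k\to\infty$\\ \hline
$L=2$ \cite{Boyar} & $1$ & $3/2$ & $7/4$ & $15/8$ & $31/16$ & $2$\\
$L=3$ & $1$ & $3/2$ & $11/6$ & $19/9$ & $125/54$ & $3$\\
unrestricted & $1$ & $3/2$ & $11/6$ & $19/9$ & $85/36$ & $\sqrt k+O(1)$
\end{tabular}
\caption{The competitive ratio $c_{k,L}$ of \GREEDY.}
\label{tab:values}
\end{table}

The recurrence has a direct meaning. The number $\delta_i$ measures, in units of the optimal cost, how far \GREEDY can fall behind on router $i$. It falls behind when packets that \OPT is sending through router $i$ are held up at earlier routers. For $L=2$, only router $i-1$ can hold them up. With longer packets, several routers can do so at once, and each contributes one term to~\eqref{eq:rec}.

In Section~\ref{sec:general}, we turn to arbitrary deterministic algorithms, even ones that see the whole network. Boyar et al.\ proved a lower bound of $4/3$, which also covers randomized algorithms. We show that, on sufficiently long lines, no deterministic algorithm is $(2-\varepsilon)$-competitive for packets of length at most $2$. This matches their upper bound for \GREEDY. For packets of length at most $6$ on lines of unbounded size, we obtain a lower bound of $(3+\sqrt5)/2$. Thus, no other deterministic algorithm attains the suggested ratio of $2$ either.

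\paragraph*{Related work}

The closest work is that of Boyar et al.~\cite{Boyar}, and we use two of their ideas. One is to bound, by induction over the routers, the number of packets by which \OPT is ahead of \GREEDY. The other is to make a block of short packets hold up a slightly younger block of long packets, and to exploit the resulting backlog with a final burst.

Antoniadis et al.~\cite{Antoniadis} analyzed the policies Earliest Arrival and Furthest-To-Go, and showed that both are $O(1)$-competitive when given any fixed amount of extra speed. For the makespan objective on the line, Havill~\cite{Havill} proved that Farthest First is optimal and that Longest In System has competitive ratio $2$. In adversarial queuing theory~\cite{Borodin}, delays are bounded in terms of the rate and burstiness of the input, not in terms of an optimal schedule. In that setting, Adler and Ros\'en~\cite{AdlerRosen} gave tight bounds for Longest In System on acyclic networks, linear in the length of a longest path.

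We also use two standard tools. The change of time coordinate in Section~\ref{sec:prelim} is common in work on line networks; see, for example,~\cite{EvenMedina}. Lemma~\ref{lem:trace} is a simple delay-sequence argument, as used in the analysis of routing algorithms~\cite{Leighton}.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{Boyar}, we count only the routers that can forward packets, and we number them $1,\dots,k$. A packet $p$ has a release time $r(p)$, a \emph{first router} $s(p)$, and a \emph{last router} $e(p)$. It must be forwarded, or \emph{processed}, by routers $s(p),\dots,e(p)$ in this order. Its length is $\ell(p)=e(p)-s(p)+1\leq L$. It can first be processed in time step $r(p)$. If its last router processes it in time step $t$, its flow time is $t+1-r(p)$.

It is convenient to give each router its own clock. On router $i$, we refer to time step $t$ as \emph{slot} $t-i$. The \emph{release slot} of $p$ is $\rho(p)=r(p)-s(p)$. A packet is \emph{waiting} at a router in a slot if the router could process it in that slot. Thus, $p$ starts waiting at its first router in slot $\rho(p)$. If router $i<e(p)$ processes $p$ in slot $\tau$, then $p$ starts waiting at router $i+1$ in the \emph{same} slot $\tau$. In particular, a packet can be processed by all its routers in a single slot. Intervals such as $[\sigma,\tau)$ denote sets of slots.

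The \emph{key} of $p$ is $\kappa(p)=r(p)-e(p)=\rho(p)-\ell(p)+1$. It satisfies
\begin{equation}\label{eq:key}
\kappa(p)\leq\rho(p)<\kappa(p)+L .
\end{equation}
If the last router of $p$ processes it in slot $\tau$, its flow time is $\tau-\kappa(p)+1$. Hence, a schedule of cost at most $F$ processes $p$ only in slots from
\begin{equation}\label{eq:window}
[\rho(p),\ \kappa(p)+F).
\end{equation}

The \emph{priority} of a packet $p$ waiting at router $i$ at time $t$ is its age plus its remaining length, that is, $t-r(p)+e(p)-i+1$. In terms of the slot $\tau=t-i$, this is $\tau-\kappa(p)+1$.

\section{The Algorithm \GREEDY}\label{sec:greedy}

\GREEDY forwards a packet of highest priority. By the last observation, it can be stated as follows.

\GREEDY: In every slot, each router at which some packet is waiting processes a waiting packet of smallest key. Ties are broken arbitrarily.

We first collect the properties of the recurrence. Fix $L$, and let
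\[
J_i=\{j : \max\{1,i-L+1\}\leq j\leq i-1\}
\qquad\text{and}\qquad
f_i(x)=\sum_{j\in J_i}(1+\delta_j-x)^+ .
\]
The set $J_i$ consists of the earlier routers from which a packet can reach router $i$. The function $f_i$ is continuous, nonnegative, and nonincreasing on $\mathbb R$, so it has a unique fixed point $\delta_i\geq0$. Moreover, $f_i(x)\leq x$ implies $\delta_i\leq x$, and $f_i(x)\geq x$ implies $\delta_i\geq x$. By induction, all $\delta_i$ are rational. All values $L\geq k$ give the same $\delta_1,\dots,\delta_k$ and correspond to unrestricted lengths.

\begin{proposition}\label{prop:growth}
The sequence $\delta_1,\delta_2,\dots$ is nondecreasing, and the following hold.
\begin{enumerate}
\item[(a)] $c_{k,2}=2-2^{1-k}$.
\item[(b)] $c_{k,L}\leq L$ and $\lim_{k\to\infty}c_{k,L}=L$.
\item[(c)] $c_{k,L}\leq\sqrt k+2/3$. If $L\geq2\sqrt k$, then $c_{k,L}\geq\sqrt k-1/3$.
\item[(d)] $c_{k,L}=\Theta(\min\{L,\sqrt k\})$.
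\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\delta_1\leq\dots\leq\delta_i$. If $j\in J_i$, then $j+1\in J_{i+1}$ and $\delta_{j+1}\geq\delta_j$. Hence $f_{i+1}\geq f_i$, and so $\delta_{i+1}\geq\delta_i$.

For $L=2$, the recurrence reads $\delta_i=(1+\delta_{i-1})/2$, which gives (a). By monotonicity, each term in~\eqref{eq:rec} is at most $1$, so $\delta_i\leq L-1$. The sequence therefore converges, and each of the $L-1$ terms tends to $1$. This gives (b).

For (c), fix $i$ and let $\psi(y)=(1+\sqrt y-\sqrt i)^+$. This function is nondecreasing, with $\psi(i)=1$ and
\[
\int_0^i\psi(y)\,dy=\int_0^1 2v\,(v+\sqrt i-1)\,dv=\sqrt i-\tfrac13 .
\]
Hence, the sum $S_i=\sum_{j=1}^{i-1}\psi(j)$ satisfies $\sqrt i-\frac43\leq S_i\leq\sqrt i-\frac13$.

If $\delta_j\leq\sqrt j-\frac13$ for all $j<i$, then $f_i(\sqrt i-\frac13)\leq S_i\leq\sqrt i-\frac13$, so $\delta_i\leq\sqrt i-\frac13$. Now let $L\geq2\sqrt k$ and $i\leq k$. Since $\psi(j)>0$ requires $j>i-2\sqrt i+1$, every nonzero term of $S_i$ has $j\in J_i$. Thus, if $\delta_j\geq\sqrt j-\frac43$ for all $j<i$, then $f_i(\sqrt i-\frac43)\geq S_i\geq\sqrt i-\frac43$, so $\delta_i\geq\sqrt i-\frac43$. Both parts of (c) follow by induction.

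For (d), only the lower bound for $2\leq L<2\sqrt k$ remains. With $k'=\lfloor L/2\rfloor^2\leq k$, part (c) gives $c_{k,L}\geq c_{k',L}\geq\lfloor L/2\rfloor-\frac13$.
\end{proof}

Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:lower} and~\ref{thm:upper} below.

\subsection{Lower bound for \GREEDY}

We start with an informal example for $k=4$ and $L=3$, ignoring small offsets in the release slots. Suppose that the offline schedule is allowed flow time $18$ and has empty buffers, while \GREEDY has $18\delta_2=9$ old packets at router $2$ and $18\delta_3=15$ at router $3$.

In slot $0$, release $11$ packets of length $1$ at router $2$, followed by $7$ long packets with last router $4$. In slot $7$, release $5$ packets of length $1$ at router $3$, followed by $13$ long packets with last router $4$. The offline schedule sends the long packets first and keeps router $4$ busy for $20$ slots. \GREEDY has $9+11=15+5=20$ packets to process before the long ones at both routers, so router $4$ receives nothing for $20$ slots. A final burst of $18$ packets at router $4$ then leads to a flow time of about $38$, and $38/18=19/9$.

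The general construction repeats this step once for each router.

\begin{theorem}\label{thm:lower}
On $k$ routers with packets of length at most $L$, the competitive ratio of \GREEDY is at least $1+\delta_k$.
\end{theorem}

\begin{proof}
We may assume $k,L\geq2$. Let $h$ be a positive integer such that $\delta_1h,\dots,\delta_kh$ are integers. We construct an input together with an offline schedule \OFF of cost at most $h+L$.

The input consists of consecutive stages $2,\dots,k$, the first starting in slot $0$, and a final burst. Each stage contains some \emph{blocks} of packets, defined below. In addition, whenever \OFF processes no block packet on some router in a slot of some stage, a \emph{filler} of length $1$ is released at that router in that slot, and \OFF processes it at once. Thus, \OFF is never idle during the stages.

Each stage lasts until both \OFF and \GREEDY have completed all its blocks. This takes a bounded number of slots, however ties are broken. Indeed, only finitely many packets have a key no larger than the largest key in these blocks. Once they are all released, \GREEDY processes at least one of them in each slot until none is left.

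Consider the first slot $T$ after a stage. \OFF has completed all packets released before $T$, so exactly $T$ of them use any given router $j$. Those that \GREEDY has not completed are fillers. Therefore, the number of old fillers that \GREEDY has at router $j$ equals the number of slots in $[0,T)$ in which it was idle on router $j$. We show by induction that
\begin{equation}\label{eq:idle}
\text{by the end of stage $i$, \GREEDY has been idle on router $i$ in at least $\delta_ih-(i-1)L$ slots.}
\end{equation}
For $i=1$, regarded as an empty stage, this is trivial.

Let stage $i\geq2$ start in slot $T$. For $j\in J_i$, put
\[
x_j=(1+\delta_j-\delta_i)^+h
\qquad\text{and}\qquad
u_j=T+\sum_{j'\in J_i,\ j'<j}x_{j'} .
\]
Then $0\leq x_j\leq h$, and $\sum_{j\in J_i}x_j=\delta_ih$ by~\eqref{eq:rec}. For each $j\in J_i$ with $x_j>0$, two blocks are released at router $j$:
\begin{itemize}
\item Block $A_j$ has release slot $u_j$ and consists of $h-x_j=(\delta_i-\delta_j)h$ packets of length $1$.
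\item Block $B_j$ has release slot $u_j+L$ and consists of $x_j$ packets with last router $i$.
\end{itemize}

\OFF processes $B_j$ in the slots $[u_j+L,\,u_j+L+x_j)$, each packet on all its routers in one slot. These intervals partition $[T+L,\,T+L+\delta_ih)$. \OFF processes $A_j$ in the slots $[u_j+L+x_j,\,u_j+L+h)$. This is feasible, since the only other blocks of the stage that use router $j$ are the $B_{j'}$ with $j'\leq j$, and they have already passed. All flow times are at most $h+L$.

Now consider \GREEDY, and let $t^*=T+\delta_ih-(i-2)L$. Fix $j$ with $x_j>0$. By induction, router $j$ holds at least $\delta_jh-(i-2)L$ old fillers at the start of the stage. These fillers and the packets of $A_j$ are released before $B_j$ and have keys at most $u_j$. By~\eqref{eq:key}, the keys in $B_j$ are larger than $u_j$. Hence, router $j$ processes no packet of $B_j$ before slot
\[
T+\delta_jh-(i-2)L+(\delta_i-\delta_j)h=t^* .
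\]
Blocks of earlier stages do not use router $i$, so before slot $t^*$, router $i$ processes only fillers. No filler is released at router $i$ in the slots $[T+L,\,T+L+\delta_ih)$. Thus, router $i$ processes at most $T+L$ packets before slot $t^*$. It is idle in at least $t^*-T-L=\delta_ih-(i-1)L$ slots, which proves~\eqref{eq:idle}.

In the first slot after stage $k$, we release $h$ packets of length $1$ at router $k$. For the resulting input $I$,
\[
\OPT(I)\leq h+L
\qquad\text{and}\qquad
\GREEDY(I)\geq(1+\delta_k)h-(k-1)L .
\]
Since $h$ can be arbitrarily large, the theorem follows.
\end{proof}

\subsection{Upper bound for \GREEDY}

Fix an input $I$, a run of \GREEDY on it, and an optimal schedule \OPT. Let $F=\OPT(I)$ and $H=F+L$. In this subsection, ``waiting'' always refers to the schedule of \GREEDY.

We compare the two schedules separately for each threshold on the keys.

\begin{definition}
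For an integer $\sigma$, let $I_\sigma$ be the set of packets with key at most $\sigma$. Let $G_i(\sigma,t)$ be the set of packets in $I_\sigma$ that \GREEDY processes on router $i$ in slot $t$ or later. Let $O_i(\sigma,t)$ be the corresponding set for \OPT, and let
\[
\Delta_i(\sigma,t)=|G_i(\sigma,t)|-|O_i(\sigma,t)| .
\]
\end{definition}

Whenever a packet of $I_\sigma$ is waiting at a router, \GREEDY processes a packet of $I_\sigma$ there. By~\eqref{eq:key}, $I_\sigma$ contains every packet with release slot at most $\sigma$, and all its packets have release slots before $\sigma+L$. By~\eqref{eq:window}, \OPT completes $I_\sigma$ before slot $\sigma+F$.

The first lemma traces a late packet back to a large backlog at a single router.

\begin{lemma}\label{lem:trace}
Suppose that $t\geq\sigma+L$ and $G_i(\sigma,t)\neq\emptyset$. Then there is a router $j\leq i$ such that $G_j(\sigma,\sigma+L)$ contains $G_i(\sigma,t)$ and at least $t-\sigma-L$ further packets.
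\end{lemma}

\begin{proof}
We use induction on $i+t$. If $t=\sigma+L$, take $j=i$. Otherwise, consider slot $t-1$ on router $i$.

If \GREEDY processes a packet of $I_\sigma$ there, then $G_i(\sigma,t-1)$ consists of $G_i(\sigma,t)$ and one more packet. We apply the induction hypothesis to $i$ and $t-1$.

If it does not, then no packet of $I_\sigma$ is waiting at router $i$ in slot $t-1$, although all of them have been released. Hence, every packet of $G_i(\sigma,t)$ uses router $i-1$ and is processed there in slot $t$ or later. So $i\geq2$ and $G_i(\sigma,t)\subseteq G_{i-1}(\sigma,t)$, and we apply the induction hypothesis to $i-1$ and $t$.
\end{proof}

The next lemma is the core of the proof. Boyar et al.~\cite{Boyar} pointed out that, with long packets, the packets responsible for the lead of \OPT may be spread over many routers. We deal with this by cutting the period in which \OPT gains its lead on router $i$ into intervals. Each interval is charged to a different router $j\in J_i$, and its length is bounded by $H$ times the corresponding term of~\eqref{eq:rec}.

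\begin{lemma}\label{lem:lead}
For every router $i$ and all integers $\eta$ and $t$, we have $\Delta_i(\eta,t)\leq\delta_iH$.
\end{lemma}

\begin{proof}
We use induction on $i$. Fix $\eta$. For sufficiently small $t$, we have $\Delta_i(\eta,t)=0$. Moreover, $\Delta_i(\eta,t)>\Delta_i(\eta,t-1)$ is possible only if \GREEDY processes no packet of $I_\eta$ on router $i$ in slot $t-1$. It therefore suffices to consider such $t$.

Let $P=G_i(\eta,t)\setminus O_i(\eta,t)$ and $n=|P|$. Since $\Delta_i(\eta,t)\leq n$, we assume for a contradiction that $n>\delta_iH$. \OPT processes the packets of $P$ on router $i$ before slot $t$, so their release slots are at most $t-1$. None of them is waiting at router $i$ in slot $t-1$. Hence,
\begin{equation}\label{eq:stuck}
\text{every packet of $P$ uses router $i-1$, and \GREEDY processes it there in slot $t$ or later.}
\end{equation}
For $i=1$, this contradicts $n>0$. So let $i\geq2$.

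\emph{The intervals.} For $0\leq j\leq i-1$, let $\tau_j$ be the first slot before $t$ in which a packet of $P$ is waiting at a router larger than $j$. If there is no such slot, let $\tau_j=t$. Then $\tau_0\leq\tau_1\leq\dots\leq\tau_{i-1}=t$, where the equality follows from~\eqref{eq:stuck}. The slot $\tau_0$ is the smallest release slot in $P$. Since \OPT processes all of $P$ on router $i$ in $[\tau_0,t)$,
\begin{equation}\label{eq:span}
n\leq t-\tau_0 .
\end{equation}
We prove the following claim.

\emph{Claim.} If $\tau_m<t$, then there is a router $j\in J_i$ with $j>m$ and $\tau_j-\tau_m\leq(1+\delta_j-\delta_i)H$.

Starting from $m=0$ and applying the claim repeatedly, we obtain distinct routers of $J_i$, the last of which has $\tau_j=t$. Summing their inequalities and using~\eqref{eq:span} and~\eqref{eq:rec} gives
\[
n\leq t-\tau_0\leq\sum_{j\in J_i}(1+\delta_j-\delta_i)^+H=\delta_iH ,
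\]
which is the desired contradiction. It remains to prove the claim.

\emph{Choosing the router.} Write $\sigma=\tau_m$. In slot $\sigma$, some $p\in P$ is waiting at a router $m'>m$. Then $p\in I_\sigma$, and $m'\in J_i$ by~\eqref{eq:stuck} and $\ell(p)\leq L$. We find a router $j$ with $m'\leq j\leq i-1$ and a set $Z$ with
\begin{equation}\label{eq:Z}
Z\subseteq G_j(\sigma,\sigma+L)\setminus P
\qquad\text{and}\qquad
|Z|\geq t-\sigma-L .
\end{equation}
If $t<\sigma+L$, take $j=i-1$ and $Z=\emptyset$. Otherwise, apply Lemma~\ref{lem:trace} to $G_{i-1}(\sigma,t)$, which contains $P\cap I_\sigma$ by~\eqref{eq:stuck}. Let $j$ be the resulting router and $Z$ the set of further packets. Then~\eqref{eq:Z} holds. Also, $p\in G_j(\sigma,\sigma+L)$, while $p$ has reached router $m'$ by slot $\sigma$. Hence $j\geq m'$.

\emph{Counting the work of \OPT on router $j$.} Let
\[
\theta=\min\{\tau_j,\ \sigma+L\}
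\qquad\text{and}\qquad
\sigma'=\min\{\tau_j,\ \theta+F\} .
\]
Let $Q$ be the set of packets in $P$ that \OPT processes on router $i$ before slot $\sigma'$. It processes the rest of $P$ there in $[\sigma',t)$, so
\begin{equation}\label{eq:Q}
|Q|\geq n-(t-\sigma') .
\end{equation}
The packets of $Q$ have release slots before $\tau_j$. By the definition of $\tau_j$, they all use router $j$, and \GREEDY does not process them there before slot $\tau_j\geq\theta$. Thus, $Q\cap I_\theta\subseteq G_j(\theta,\theta)$. Since $\sigma\leq\theta\leq\sigma+L$, we also have $Z\subseteq G_j(\theta,\theta)$. The sets $Z$ and $Q$ are disjoint, so the induction hypothesis for router $j$ yields
\[
|O_j(\theta,\theta)|\geq|Z|+|Q\cap I_\theta|-\delta_jH .
\]
\OPT processes $O_j(\theta,\theta)$ on router $j$ within the $F$ slots $[\theta,\theta+F)$. The same is true of $Q\setminus I_\theta$, because these packets are released after slot $\theta$ and pass router $i$ before slot $\sigma'\leq\theta+F$. Therefore,
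\begin{align*}
F&\geq|O_j(\theta,\theta)|+|Q\setminus I_\theta|\\
&\geq|Z|+|Q|-\delta_jH\\
&\geq(\sigma'-\sigma)-L+n-\delta_jH,\quad\text{by \eqref{eq:Z} and \eqref{eq:Q}.}
\end{align*}
Using $n>\delta_iH$ and $\delta_j\leq\delta_i$, we get
\begin{equation}\label{eq:interval}
\sigma'-\sigma<(1+\delta_j-\delta_i)H\leq H .
\end{equation}
If $\sigma'<\tau_j$, then $\theta=\sigma+L$ and $\sigma'=\theta+F=\sigma+H$, contradicting~\eqref{eq:interval}. Hence $\sigma'=\tau_j$, and~\eqref{eq:interval} proves the claim.
\end{proof}

\begin{theorem}\label{thm:upper}
For every input $I$ on $k$ routers with packets of length at most $L$,
\[
\GREEDY(I)\leq(1+\delta_k)\,(\OPT(I)+L) .
\]
\end{theorem}

\begin{proof}
Consider a packet with key $\sigma$ that \GREEDY processes on its last router $i$ in slot $t$. Its flow time is $t-\sigma+1$, which is at most $L$ if $t<\sigma+L$. Otherwise, since the packet belongs to $G_i(\sigma,t)$, Lemmas~\ref{lem:trace} and~\ref{lem:lead} give a router $j$ with
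\[
1+(t-\sigma-L)\leq|G_j(\sigma,\sigma+L)|\leq|O_j(\sigma,\sigma+L)|+\delta_jH\leq F+\delta_kH .
\]
So the flow time is at most $L+F+\delta_kH=(1+\delta_k)H$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. By Proposition~\ref{prop:growth}(b), we have $\GREEDY(I)\leq L\cdot\OPT(I)+L^2$ on every line. Moreover, if $L$ is the largest length occurring in $I$, then $L\leq\OPT(I)$, so $\GREEDY(I)\leq2c_{k,L}\OPT(I)$. The ratio for unrestricted lengths is therefore $\Theta(\sqrt k)$ also when no additive constant is allowed.

\section{General lower bounds}\label{sec:general}

Both bounds in this section use a stream of packets whose origin moves down the line in stages of increasing duration. In each stage, a schedule must either let some packets wait for a large part of the stage or increase the backlog of the stream. The online algorithm can never afford the wait. In hindsight, the wait was affordable in all the early stages.

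We begin with packets of length at most $2$.

\begin{theorem}\label{thm:two}
For every $c<2$, there is a $k$ such that no deterministic algorithm is $c$-competitive on $k$ routers with packets of length at most $2$.
\end{theorem}

\begin{proof}
Choose integers $j_0$ and $m$ with $(1-c/2)j_0\geq3$ and $(1-c/2)m>j_0+2$, and let $k=m+1$. Suppose that \ALG is $c$-competitive on $k$ routers with additive constant $b$. Fix an integer $h\geq\max\{b,4\}$, and let $T_1=0$ and $T_{j+1}=T_j+jh$. For $1\leq j\leq m$, stage $j$ consists of the following packets:
\begin{itemize}
\item In slot $T_j$, $h$ \emph{short} packets are released that use only router $j$.
\item In each slot of $[T_j,T_{j+1})$, one \emph{long} packet is released that uses routers $j$ and $j+1$.
\end{itemize}
Let $I^{(j)}$ consist of the first $j$ stages.

We first show that $\OPT(I^{(j)})\leq(j/2+1)h$. Let $u=\lfloor j/2\rfloor$. In a stage $v\leq u$, process each long packet on both routers in its release slot, and process the short packets in $[T_{v+1},T_{v+1}+h)$. In a stage $v>u$, process the short packets in $[T_v+(v-u-1)h,\,T_v+(v-u)h)$, and process each long packet on both routers $(v-u)h$ slots after its release. This schedule is feasible, and its cost is at most
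\[
\max\{(u+1)h,\ (j-u)h+2\}\leq(j/2+1)h .
\]
It follows that $\ALG(I^{(j)})\leq(cj/2+3)h$, which is at most $jh$ for $j\geq j_0$.

Let $g_j$ be the number of long packets of stage $j-1$ that \ALG has not processed on router $j$ before slot $T_j$. This number is the same for $I^{(j-1)}$ and $I^{(j)}$, because it is determined before any packet of stage $j$ is released.

Let $j\geq j_0$. On $I^{(j)}$, \ALG must process these $g_j$ packets and the $h$ short packets of stage $j$ on router $j$ within $[T_j,T_{j+1})$. So at least $g_j+h$ long packets of stage $j$ do not pass router $j$ before slot $T_{j+1}$, and $g_{j+1}\geq g_j+h$. Consequently,
\[
\ALG(I^{(m)})\geq g_{m+1}\geq(m-j_0+1)h>(cm/2+3)h ,
\]
a contradiction.
\end{proof}

Together with the upper bound for \GREEDY in~\cite{Boyar}, this shows that the best deterministic competitive ratio for packets of length at most $2$, over all lines, is exactly $2$.

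With longer packets, the adversary can also react to the order in which the algorithm serves them. In the next theorem, unlike in Theorem~\ref{thm:two}, the additive constant must not depend on $k$. Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^{-1}+\varphi^{-2}=1$.

\begin{theorem}\label{thm:golden}
Let $c<\varphi^2=(3+\sqrt5)/2$, and let $b$ be a constant. No deterministic algorithm satisfies $\ALG(I)\leq c\cdot\OPT(I)+b$ for all lines and all inputs $I$ with packets of length at most $6$.
\end{theorem}

\begin{proof}
Suppose that \ALG does. The input consists of stages $m=m_0,\dots,M$. Stage $m$ has the parameters
\[
\alpha=\lceil m/\varphi^2\rceil,\qquad\beta=\lceil m/\varphi\rceil,\qquad D=\alpha+\beta\geq m .
\]
Choose $m_0\geq10$ so large that, for all $m\geq m_0$,
\begin{equation}\label{eq:param}
\tfrac32\alpha\leq\beta<2\alpha
\qquad\text{and}\qquad
c\,(m/\varphi^2+10)+b\leq m .
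\end{equation}
Then choose $M\geq m_0$ with
\begin{equation}\label{eq:M}
M-m_0+1>c\,(M/\varphi^2+10)+b .
\end{equation}
Let $I^{(m)}$ be the input that ends with stage $m$.

\emph{A stage.} A stage uses six consecutive routers and $4D$ consecutive slots. Within the stage, we call the routers $0,\dots,5$ and the slots $-D,\dots,3D-1$. The next stage starts in the following slot, and its router $0$ is router $5$ of the present stage. Five packets are always released:
\begin{center}
\begin{tabular}{l|ccccc}
packet & $u$ & $w$ & $p_1$ & $q_1$ & $p_2$\\ \hline
routers & $0$ & $3$ & $1$ & $1,2$ & $3$\\
release slot & $0$ & $0$ & $\alpha$ & $\beta$ & $2\alpha$
\end{tabular}
\end{center}
The remaining releases depend on \ALG.
\begin{itemize}
\item \emph{Case 1: \ALG processes $p_1$ before slot $D$.} Release a packet $z$ of length $1$ at router $2$ in slot $D$.
\end{itemize}
Otherwise, release a packet $q_2$ with routers $3,4$ in slot $2\beta$, and continue as follows.
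\begin{itemize}
\item \emph{Case 2: \ALG processes $p_2$ before slot $D+\alpha$.} Release a packet $z$ of length $1$ at router $4$ in slot $D+\alpha$.
\item \emph{Case 3: it does not.} Release a packet $z$ of length $1$ at router $5$ in slot $D+2\alpha$.
\end{itemize}
We call all these packets \emph{special}. By~\eqref{eq:param}, their possible release slots satisfy
\begin{equation}\label{eq:order}
0<\alpha<\beta<2\alpha<D<2\beta<D+\alpha<D+2\alpha<2D .
\end{equation}
Let $\gamma=2$ in Case 1 and $\gamma=3$ otherwise. In every slot of the stage except the last $\gamma$, one \emph{stream} packet with routers $0,\dots,5$ is released. Every release depends only on decisions that \ALG makes in earlier time steps, so the input is well defined.

\emph{The offline cost.} We partition the special packets of a stage into groups such that no two packets in a group share a router. The \emph{fast} partition has the groups $\{u,w,p_1\}$, $\{q_1,p_2\}$, and $\{z\}$, and also $\{q_2\}$ if that packet exists. These are $\gamma+1$ groups, and the release slots within a group differ by at most $\alpha$. The \emph{slow} partition is
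\begin{align*}
&\{u,w,q_1\},\ \{p_1,p_2,z\} &&\text{in Case 1,}\\
&\{u,w,p_1\},\ \{q_1,q_2\},\ \{p_2,z\} &&\text{in Case 2,}\\
&\{u,w,p_1\},\ \{q_1,p_2\},\ \{q_2,z\} &&\text{in Case 3.}
\end{align*}
It has $\gamma$ groups, and the release slots within a group differ by at most $\beta$. For $\{q_2,z\}$, this uses $3\alpha-\beta\leq\beta$.

To schedule $I^{(m)}$, use the slow partition in the stages numbered at most $m/\varphi$ and the fast partition in the others. Process each group entirely in the latest release slot of its members. By~\eqref{eq:order}, different groups get different slots. Every special packet then has flow time at most $m/\varphi^2+3$.

Consider a stage preceded by $y$ stages with the fast partition. We have $y\leq m/\varphi^2$, and $y$ is at most the parameter $D$ of this stage. Process its stream packets in order, each on all six routers in one slot, starting in slot $-D+y$ and skipping the slots of the groups. The stage then occupies $[-D+y,\,3D+y)$ if it is slow, and one more slot if it is fast. Hence, different stages do not overlap. Each stream packet is processed between $y$ and $y+4$ slots after its release, so its flow time is at most $y+10$. Thus,
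\begin{equation}\label{eq:optgolden}
\OPT(I^{(m)})\leq m/\varphi^2+10 .
\end{equation}

\emph{The backlog of \ALG.} Consider the run of \ALG on $I^{(m)}$, using the numbering of stage $m$. By~\eqref{eq:param} and~\eqref{eq:optgolden}, its cost is at most $D$. So each packet is completed fewer than $D$ slots after its release slot. In particular, all special packets are completed before slot $3D$. Let $g$ be the number of packets of earlier stages that \ALG processes on router $0$ in slot $-D$ or later. It processes all of them before slot $0$.

We mark one router in each slot of the stage, as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
case & marked routers & special packets\\ \hline
1 & $0$ in $[-D,0)$,\quad $1$ in $[0,D)$,\quad $2$ in $[D,3D)$ & $p_1,q_1,z$\\ \hline
2 & $0$ in $[-D,0)$,\quad $3$ in $[0,D+\alpha)$,\quad $4$ in $[D+\alpha,3D)$ & $w,p_2,q_2,z$\\ \hline
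3 & $0$ in $[-D,D)$,\quad $1$ in $[D,D+\alpha)$, & $u,p_1,p_2,z$\\
  & $3$ in $[D+\alpha,D+2\alpha)$,\quad $5$ in $[D+2\alpha,3D)$ &
\end{tabular}
\end{center}
Call a packet \emph{counted} if, in some slot, \ALG processes it on the marked router. At most $4D$ packets are counted.

The $g$ old packets are counted. So are the $\gamma+1$ special packets listed in the table. For those of length $1$, this follows from their release slots, the cost bound $D$, and the conditions defining the case. In Case 1, $q_1$ is processed either on router $1$ in $[0,D)$ or on router $2$ in $[D,3D)$. The same argument applies to $q_2$ in Case 2.

Every stream packet of the stage that passes router $5$ before slot $3D$ is also counted. To see this, take the first marked router that processes the packet before the end of that router's marked interval. The packet cannot be processed there before this interval starts: either the interval starts the stage, or the previous marked router processed the packet only after its own interval had ended.

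Hence, at most $4D-g-\gamma-1$ of the $4D-\gamma$ stream packets pass router $5$ before slot $3D$, and at least $g+1$ do not. This is determined before any packet of the next stage is released. So $g$ grows by at least $1$ per stage.

At the end of stage $M$, at least $M-m_0+1$ released packets still have to pass one router. Therefore $\ALG(I^{(M)})\geq M-m_0+1$, which contradicts~\eqref{eq:M} and~\eqref{eq:optgolden}.
\end{proof}

\section{Open Problem}

Theorem~\ref{thm:main} settles the competitive ratio of \GREEDY, but we have determined the best ratio among all deterministic algorithms only for $L=2$ and $k\to\infty$. We do not know whether \GREEDY is still optimal for $L=3$, where the best ratio lies between $2$ and $3$. Nor do we know whether the constant in Theorem~\ref{thm:golden} is tight for any $L$. Finally, the proofs in Section~\ref{sec:general} do not apply to randomized algorithms, whose best ratio for $L=2$ lies between $4/3$ and $2$~\cite{Boyar}.

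\end{document}
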